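\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R^n}}
\newcommand{\Zn}{{\mathbb Z^n}}
\newcommand{\Tn}{{\mathbb T^n}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Frozen coefficients and maximum norm stability]{Frozen coefficients and maximum norm stability of difference equations on $\mathbb Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

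\begin{abstract}
We prove that a scalar difference scheme on $\mathbb Z^n$ with smooth variable coefficients is stable in the maximum norm if and only if the schemes obtained by freezing its coefficients are uniformly stable. This is the counterpart in $\ell^\infty$ and $\ell^1$ of the $\ell^2$ theorem of Lax and Nirenberg. No ellipticity, dissipativity, accuracy or positivity is assumed, and the coefficients may change arbitrarily from one time step to the next. The condition is also expressed by two inequalities for the symbol. For $n=1$ the principle of frozen coefficients is obtained in every $\ell^p$. Applications are given to implicit schemes, to equations in continuous time, and to high order schemes for transport equations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper deals with evolution difference equations on $\Zn$ whose coefficients vary on a large scale $1/h$. We determine when their solutions are controlled in the maximum norm, uniformly in $h$. Such equations arise whenever a differential equation with variable coefficients is discretised on a grid of mesh $h$.

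For a first example, take
\begin{equation}\label{EQ:model}
\begin{split}
\partial_tu(k)={}&\sum_{j=1}^n\nu_j(hk)\big(u(k+e_j)-u(k-e_j)\big)\\
&+\mu(hk)\sum_{j=1}^n\big(u(k+e_j)-2u(k)+u(k-e_j)\big),\qquad k\in\Zn,
\end{split}
\end{equation}
where $\nu_j$ and $\mu\ge0$ are real functions in $C_b^\infty(\Rn)$, that is, bounded with all their derivatives. If $|\nu_j|\le\mu$, there is a maximum principle. Otherwise there is none, and the energy method only controls the $\ell^2$ norm. It will follow from our results that the estimate
\begin{equation}\label{EQ:modelest}
\|u(t)\|_{\ell^\infty}\le Ce^{Cht}\|u(0)\|_{\ell^\infty},\qquad t\ge0,\ 0<h\le1,
\end{equation}
holds if and only if $|\nu_j|\le C'\mu$ for some constant $C'$, see Example (1) in Section \ref{SEC:Ex}. Here $\mu$ may vanish on an arbitrary closed set.

Botchway, Kibiti and Ruzhansky \cite{BKR} developed a calculus of pseudo-difference operators on $\Zn$ in order to understand which properties of the data pass to the solutions of difference equations, in particular when the coefficients are variable. For evolution equations they obtained an answer in $\ell^2$ from G{\aa}rding's inequality. Outside $\ell^2$ one is left with two basic questions:
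\begin{itemize}
\item Is an equation stable as soon as the equations obtained by freezing its coefficients are stable?
\item Can its stability be read off from the symbol?
\end{itemize}

A positive answer to the first question is known as the principle of frozen coefficients, and it has guided the analysis of difference schemes since von Neumann, see \cite{RM}. In $\ell^2$ it was justified under additional hypotheses by Lax \cite{Lax} and Kreiss \cite{Kr}. Lax and Nirenberg \cite{LN} then proved it for all scalar schemes with smooth coefficients, by means of the sharp G{\aa}rding inequality; see also \cite{YN}. In the maximum norm, variable coefficients were treated for uniformly parabolic schemes by John \cite{John}, Aronson \cite{Ar} and Widlund \cite{Wi}. For constant coefficients and $n=1$, the schemes stable in $\ell^\infty$ were characterised by Thom\'ee \cite{Th}, and those stable in $\ell^p$ by Brenner and Thom\'ee \cite{BT}. The constant coefficient theory was developed further, also for $n\geq2$, in \cite{Sch,He,De,DS,RS,CoF,ARV}. We do not know of an earlier maximum norm analogue of the Lax--Nirenberg theorem.

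To state our result, let $\Tn=\Rn/2\pi\Zn$. To a symbol $a(x,\xi)=\sum_{l\in\Zn}c_l(x)e^{il\cdot\xi}$ on $\Rn\times\Tn$ we associate the operator
\[
\Op_h(a)f(k)=\frac1{(2\pi)^n}\int_\Tn e^{ik\cdot\xi}a(hk,\xi)\widehat f(\xi)\,d\xi=\sum_{l\in\Zn}c_l(hk)f(k+l).
\]
Up to the normalisation of $\xi$, this is the lattice quantization of $a(hk,\xi)$ in the sense of \cite{BKR}. The \emph{frozen operators} are the convolution operators with symbols $a(x,\cdot)$, $x\in\Rn$. The norm of a convolution operator on $\ell^1$ or $\ell^\infty$ is the Wiener norm $\|\sum c_le^{il\cdot\xi}\|_A=\sum|c_l|$ of its symbol.

\begin{defn}[Admissible and stable families]
Let $\mathcal C\subset\R^d$ be compact, and let $\Phi$ be a complex-valued real-analytic function near $\mathcal C\times\Tn$. A family $\cS$ of symbols $a(x,\xi)=\Phi(q(x),\xi)$ is called \emph{admissible} if the maps $q:\Rn\to\mathcal C$ form a bounded set in $C_b^\infty$. It is called \emph{stable in $\ell^p$} if there is $C$ such that
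\begin{equation}\label{EQ:stable}
\|\Op_h(a_{N-1})\cdots\Op_h(a_0)\|_{\mathcal L(\ell^p(\Zn))}\le Ce^{CNh}
\end{equation}
for all $0<h\le1$, all $N$ and all $a_0,\dots,a_{N-1}\in\cS$.
\end{defn}

Every explicit scheme with a finite stencil and coefficients in $C_b^\infty$ is admissible, with $q$ the list of its coefficients. Thus no analyticity in $x$ is required. For a single symbol, \eqref{EQ:stable} is the usual Lax--Richtmyer stability. We write $\partial_v=v\cdot\nabla_\xi$ and
\[
R(x,\xi)=1-|a(x,\xi)|^2,\qquad r(x,\xi;v)=\max_{|s|\le1}R(x,\xi+sv).
\]

\begin{thm}[Principle of frozen coefficients]\label{THM:main}
For an admissible family $\cS$ the following are equivalent.
\begin{itemize}
\item[(i)] $\cS$ is stable in $\ell^\infty$.
\item[(ii)] $\cS$ is stable in $\ell^1$.
\item[(iii)] The norms $\|a(x,\cdot)^N\|_A$ are bounded uniformly in $a\in\cS$, $x\in\Rn$ and $N$.
\item[(iv)] There are $C,\rho_0>0$ such that for all $a\in\cS$ and $x\in\Rn$ we have $R\ge0$,
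\begin{equation}\tag{P}\label{P}
|\im(\bar a\,\partial_v^2a)(x,\xi)|\le C\,r(x,\xi;v)\qquad\text{for }\xi\in\Rn,\ |v|\le1,
\end{equation}
and, for every compact connected $E\subset\Rn$ of diameter at most $\rho_0$,
\begin{equation}\tag{C}\label{C}
\max_{\conv E}R(x,\cdot)\le C\max_ER(x,\cdot).
\end{equation}
\end{itemize}
In this case $\cS$ is stable in $\ell^p$ for all $1\le p\le\infty$. If $n=1$ and $p\ne2$, these conditions are also equivalent to the stability of $\cS$ in $\ell^p$, and to the uniform power boundedness of the frozen operators on $\ell^p$.
\end{thm}

The main assertion is that (iii) implies (i). Condition (iv) is the form in which the proof uses (iii): by \eqref{P} the dispersion is dominated by the dissipation, and by \eqref{C} the weakly damped frequencies form essentially convex clusters. The uniformity in (iii) cannot be dropped, see Example (4). The theorem does not cover systems. For $n\ge2$ and $1<p<\infty$, $p\neq2$, we do not know whether uniform stability of the frozen operators in $\ell^p$ alone implies stability in $\ell^p$.

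Two features distinguish the problem from its $\ell^2$ and parabolic versions.
\begin{itemize}
\item A single step typically has norm bounded away from $1$, so the estimate cannot be obtained step by step.
\item In $1/h$ steps a wave crosses a region in which the coefficients change substantially. Different frequencies follow different paths, and along these paths the set of undamped frequencies may split or change its dimension.
\end{itemize}

We write a point mass as a superposition of Gaussian wave packets, and denote by $D(\xi)$ the total damping of the packet with initial frequency $\xi$. The central step is to cover each sublevel set of $D$ by a bounded number of ellipsoids on which $D$ obeys a comparable upper bound. The packets from one ellipsoid travel together, and their sum has bounded $\ell^1$ norm. Wave packet decompositions go back to C\'ordoba and Fefferman \cite{CF}, and were used for complex symbols by Koch and Tataru \cite{KT}. We also use the rescaling of multipliers from \cite{Ho,BT}, and the Noetherian approach to Bernstein inequalities, cf.\ \cite{RY}.

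Section \ref{SEC:symbols} treats the frozen symbols, Section \ref{SEC:traj} the function $D$, and Section \ref{SEC:packets} the wave packets. The theorem is proved and applied in Section \ref{SEC:appl}, and Section \ref{SEC:Ex} contains examples.

The constants in $\lesssim$ and $O(\cdot)$ may depend on $\cS$ and on the orders of the derivatives and norms involved. They never depend on $h$, $N$, the choice of symbols from $\cS$, or the points considered.

\section{Symbols and frozen coefficients}\label{SEC:symbols}

We first record that the members of an analytic family behave like polynomials of bounded degree.

\begin{lemma}\label{LEM:bern}
Let $g(\theta,\xi)$ be real-analytic near $\Theta\times\Rn$, with $\Theta$ compact. Let $\theta\in\Theta$, let $\xi$ and $v$ range over a bounded set, and put $u(s)=g(\theta,\xi+sv)$. There is an integer $K$ such that, for all fixed $S$ and $j$,
\[
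\max_{|s|\le S}|u^{(j)}(s)|\lesssim\int_0^1|u|\,ds,\qquad
\Big|u(1)-\sum_{i\le K}\frac{u^{(i)}(0)}{i!}\Big|\lesssim|v|\int_0^1|u|\,ds.
\]
Moreover, if $\Lambda:\R^m\to\Rn$ is an affine map with bounded coefficients and $|g(\theta,\Lambda\,\cdot)|\le\delta$ on the unit ball, then $g(\theta,\Lambda\,\cdot)$ and each of its derivatives are $O(\delta)$ on every fixed ball.
\end{lemma}

\begin{proof}
Consider the germs of $(\omega\cdot\nabla_\xi)^jg$, $j\ge0$, at a point $(\theta,\xi,\omega)$ with $|\omega|=1$. The ring of analytic germs is Noetherian, so one of them lies in the ideal generated by the preceding ones. By differentiation, so does every later one, in the same neighbourhood. On any compact set, a partition of unity therefore gives
\[
(\omega\cdot\nabla_\xi)^{K+1}g=\sum_{j\le K}e_j\,(\omega\cdot\nabla_\xi)^jg
\]
with smooth $e_j$. Hence $u$ solves a monic linear differential equation of order $K+1$, whose other coefficients are $O(|v|)$ and depend continuously on parameters from a compact set. The integral $\int_0^1|u|$ is a norm on the Cauchy data, and it also depends continuously on these parameters. This gives the first estimate, and Taylor's formula gives the second. For the last assertion, apply the first estimate along rays from the origin, then along segments from an arbitrary point, and polarise.
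\end{proof}

The lemma applies to $R$ and to the other functions built below from $a$ and its derivatives, with $q(x)$ and $\nabla q(x)$ among the parameters. From now on $K$ denotes the degree which it provides for $R$.

We denote by $M_p$ the algebra of Fourier multipliers of $L^p$, and use the following standard facts about continuous multipliers \cite{Ho,dL}. The $M_p$ norm of a periodic function is the norm of the corresponding operator on $\ell^p(\Zn)$. The norm does not increase under affine substitutions $\R^m\to\Rn$, complex conjugation, multiplication by characters, or pointwise limits. The elements of $M_1=M_\infty$ are uniformly continuous. Finally, $e^{\pm i\tau^2/2}\notin M_p(\R)$ for $p\ne2$.

\begin{lemma}\label{LEM:zeros}
Let $Q$ be a real polynomial with $\sup_{t>0}\|e^{-tQ}\|_{M_1}<\infty$. Then every connected component of its zero set $Z$ is an affine subspace.
\end{lemma}

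\begin{proof}
The hypothesis is inherited by restrictions of $Q$ to affine subspaces. By rescaling, it is also inherited by the part of $Q$ of lowest weighted degree, for any positive weights $w_i$.

Suppose first that $Q(\delta_s\eta)=s^dQ(\eta)$, where $\delta_s\eta=(s^{w_i}\eta_i)_i$, and that $Q(c)=0$. Since $e^{-Q}$ is uniformly continuous, the polynomials
\[
Q(\delta_sc+\eta)=\sum_\gamma s^{d-w\cdot\gamma}\,\partial^\gamma Q(c)\,\eta^\gamma/\gamma!
\]
are bounded near $\eta=0$, uniformly in $s$. So $\partial^\gamma Q(c)=0$ when $w\cdot\gamma<d$, while the other derivatives of $Q$ are constant. Thus $Q(c+\cdot)=Q$. We conclude that a quasi-homogeneous $Q$ is invariant under translations by the linear span of its zeros. In particular, it is identically zero if its zeros span the whole space.

In general, assume that $Q(0)=0$, and let $W$ be the set of all $v$ with $\R v\subset Z$. If $v,v'\in W$ and $Q(sv+s'v')\not\equiv0$, then the lowest homogeneous part of this polynomial vanishes at $(1,0)$ and $(0,1)$, which we have just excluded. Hence $W$ is a subspace.

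We claim that $Z=W$ near $0$. If not, the curve selection lemma \cite{BCR} gives an analytic arc $\gamma$ with $\gamma(0)=0$ and $\gamma(s)\in Z\setminus W$ for $s>0$. In a suitable basis of its linear span $V$ we have $\gamma_i(s)=s^{w_i}(1+o(1))$, with $0<w_1<\dots<w_m$. Since $V\not\subset W$, we have $Q|_V\not\equiv0$. The part of $Q|_V$ of lowest weighted degree vanishes at $(1,\dots,1)$, and hence on the curve $(s^{w_1},\dots,s^{w_m})$. This curve spans $V$, a contradiction.

So every $\eta\in Z$ lies in a largest affine subspace $\eta+W_\eta\subset Z$, which coincides with $Z$ near $\eta$. By maximality, all points of this subspace give the same subspace. It is therefore open and closed in $Z$.
\end{proof}

We can now prove the necessity statements in Theorem \ref{THM:main}.

\begin{proposition}\label{PROP:nec}
If $\cS$ is stable in $\ell^p$, then the frozen operators are uniformly power bounded on $\ell^p$. If the latter holds and $p\ne2$, then $R\ge0$ and \eqref{P} holds. If moreover $p\in\{1,\infty\}$, then \eqref{C} holds.
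\end{proposition}

\begin{proof}
Let $hk_h\to x$ as $h\to0$. After translation by $k_h$, the matrix entries of $\Op_h(a)^N$ converge to those of the $N$-th power of the operator frozen at $x$. Since $e^{CNh}\to1$, this proves the first assertion. Power boundedness clearly implies $|a|\le1$.

Suppose that \eqref{P} fails along a sequence of $(a,x,\xi,v)$, whose index we suppress. Put $u(s)=a(x,\xi+sv)$, $J=\im(\bar uu'')$ and $m=\max_{|s|\le1}|J|=|J(s_0)|$. Then $r/m\to0$, and so $r\to0$. By Lemma \ref{LEM:bern}, on $[-2,2]$ the function $1-|u|^2$ and its derivatives are $O(r)$, and $J'=O(m)$. Writing $u=|u|e^{i\varphi}$, we have $\varphi'=\im(\bar uu')/|u|^2$, whence $\varphi''=J+O(r)$ and $\varphi'''=O(m)$. Choose integers $N$ with $Nm\to\infty$ and $Nr\to0$. After removal of the affine part of their phase, the functions $u(s_0+\tau(Nm)^{-1/2})^N$ converge to $e^{\pm i\tau^2/2}$ along a subsequence. They are bounded in $M_p(\R)$, a contradiction.

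Suppose that \eqref{C} fails. Then there is a sequence of $(a,x,E)$ with $\operatorname{diam}E\to0$ and $\max_ER=o(\lambda)$, where $\lambda=\max_{\conv E}R$. Since $R$ is uniformly Lipschitz, $\lambda\to0$. We may assume that the dimension $m\ge1$ of $\conv E$ is constant. By John's lemma, $E=\Lambda E'$, where $\Lambda:\R^m\to\Rn$ is affine and $\conv E'$ lies between the balls of radii $1$ and $m$ centred at $0$. The linear parts of $\Lambda$ tend to zero. By Lemma \ref{LEM:bern}, along a subsequence $R(x,\Lambda\,\cdot)/\lambda$ converges locally uniformly to a polynomial $Q\not\equiv0$. We may also assume that $E'$ converges in the Hausdorff metric. The limit is a connected set on which $Q=0$, and its convex hull contains the unit ball.

The functions $(1-R)^N=a^N\bar a^N$ are bounded in $M_1$. Taking $N=\lfloor t/\lambda\rfloor$, we see that $e^{-tQ}$ is bounded in $M_1$ for $t>0$. By Lemma \ref{LEM:zeros}, $Q$ vanishes on the unit ball, a contradiction.
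\end{proof}

\emph{From here until the end of Section \ref{SEC:proof} we assume \textup{(iv)}.} We will use Glaeser's inequality: if $\phi\ge0$ has bounded $C^2$ norm on a unit ball, then $|\nabla\phi|\lesssim\phi^{1/2}$ at its centre. In particular, $|\nabla_{x,\xi}R|\lesssim R^{1/2}$. Define vector fields $\alpha,\beta$ and a matrix $\Gamma$ by
\[
\alpha=\im(\bar a\nabla_\xi a),\qquad\beta=\im(\bar a\nabla_xa),\qquad\Gamma v=\nabla_x(v\cdot\alpha).
\]

\begin{lemma}\label{LEM:lin}
Let $\alpha,\beta,\Gamma$ be evaluated at $(x,\xi)$, let $|v|\le1$ and $r=r(x,\xi;v)$. The functions
\begin{align*}
G_0(v)&=e^{-iv\cdot\alpha}a(x,\xi+v)-a(x,\xi),\\
G_1(v)&=e^{-iv\cdot\alpha}\big(\nabla_\xi a(x,\xi+v)-i\alpha\,a(x,\xi+v)\big),\\
G_2(v)&=e^{-iv\cdot\alpha}\big(\nabla_xa(x,\xi+v)-i(\beta+\Gamma v)\,a(x,\xi+v)\big)
\end{align*}
satisfy $|G_0|\lesssim r$ and $|G_1|+|G_2|\lesssim r^{1/2}$. Moreover,
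\begin{equation}\label{EQ:fields}
|\alpha(x,\xi+v)-\alpha|+|\beta(x,\xi+v)-\beta-\Gamma v|\lesssim r^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We prove the bound for $G_0$ for $|v|\le2$, noting that \eqref{P} extends to this range by homogeneity. We may assume that $r\le1/2$. For $g(s)=e^{-isv\cdot\alpha}a(x,\xi+sv)$, $0\le s\le1$, we have
\[
\bar gg'=-\tfrac12\partial_vR(x,\xi+sv)+iv\cdot\big(\alpha(x,\xi+sv)-\alpha\big)+i(v\cdot\alpha)R(x,\xi+sv).
\]
Since $\partial_v(v\cdot\alpha)=\im(\bar a\partial_v^2a)$, each term is $O(r)$ by \eqref{P} and Lemma \ref{LEM:bern}. As $|g|^2\ge1/2$, we get $G_0=g(1)-g(0)=O(r)$.

By Lemma \ref{LEM:bern}, $r$ is comparable to the smooth function $\phi=\int_0^1R(x,\xi+sv)\,ds$ of $(x,v)$. Applying Glaeser's inequality to $\phi$, to $C\phi+\operatorname{Re}G_0$ and to $C\phi+\im G_0$, we obtain $|\nabla_{x,v}G_0|\lesssim r^{1/2}$ for $|v|\le1$. Now
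\[
G_1=\nabla_vG_0,\qquad G_2=\nabla_xG_0-i\beta G_0+(\nabla_xa-i\beta a)(x,\xi).
\]
The last term is $O(R^{1/2})$, because $|a|^2\nabla_xa=a(i\beta-\frac12\nabla_xR)$. This proves the bounds for $G_1$ and $G_2$. Multiplying them by $e^{iv\cdot\alpha}\bar a(x,\xi+v)$ and taking imaginary parts gives \eqref{EQ:fields}.
\end{proof}

\section{Trajectories and damping}\label{SEC:traj}

Fix symbols $a_0,\dots,a_{N-1}\in\cS$ and a point $y\in h\Zn$, and assume that $Nh\le T$, where $T\le1$ will be chosen small. The functions associated with $a_j$ are denoted by $R_j,\alpha_j,\beta_j,\Gamma_j$. For $\xi\in\Rn$ we define a trajectory $X_j=X_j(\xi)=(x_j,\xi_j)$ and matrices $L_j=L_j(\xi)$ by $X_0=(y,\xi)$, $L_0=I$ and
\[
x_{j+1}=x_j-h\alpha_j(X_j),\qquad\xi_{j+1}=\xi_j+h\beta_j(X_j),\qquad L_{j+1}=(I+h\Gamma_j(X_j))L_j.
\]
For small $T$ we have $\|L_j-I\|\le1/2$. The total damping and its linearised versions are
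\begin{gather*}
D(\xi)=\sum_{j<N}R_j(X_j),\qquad D_\xi(v)=\sum_{j<N}R_j(x_j,\xi_j+L_jv),\\
D_\xi^*(v)=\sum_{j<N}\max_{|s|\le1}R_j(x_j,\xi_j+sL_jv).
\end{gather*}
The function $D$ is continuous and periodic, and $0\le D\le N$. Let $Q_\xi$ be the Taylor polynomial of degree $K$ of $\eta\mapsto D_\xi(\eta-\xi)$ at $\eta=\xi$. In this section the constants do not depend on $T$, nor on the parameter $\rho$ below, until these are fixed.

\begin{lemma}\label{LEM:compare}
If $T$ is small, $|v|\le1/2$ and $\eta=\xi+v$, then
\begin{align}
|D(\eta)-D_\xi(v)|&\lesssim T\,D_\xi^*(v),\label{EQ:compare}\\
|D(\eta)-Q_\xi(\eta)|&\lesssim(T+|v|)\max_{[\xi,\eta]}D.\label{EQ:poly}
\end{align}
\end{lemma}

\begin{proof}
Let $m_j$ be the $j$-th term of $D^*=D^*_\xi(v)$, and put $Y_j=(x_j,\xi_j+L_jv)$ and $\Delta_j=X_j(\eta)-Y_j$. Then $\Delta_0=0$, and by \eqref{EQ:fields}
\[
|\Delta_{j+1}|\le(1+Ch)|\Delta_j|+Chm_j^{1/2}.
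\]
Hence $|\Delta_j|\lesssim h\sum_im_i^{1/2}\le h(ND^*)^{1/2}$. Glaeser's inequality gives
\[
|R_j(Y_j+\Delta_j)-R_j(Y_j)|\lesssim m_j^{1/2}|\Delta_j|+|\Delta_j|^2.
\]
The sum over $j$ is $O(NhD^*+N^2h^2D^*)$, which proves \eqref{EQ:compare}.

By Lemma \ref{LEM:bern} and \eqref{EQ:compare},
\[
D^*\lesssim\int_0^1D_\xi(sv)\,ds\le\max_{[\xi,\eta]}D+CTD^*,
\]
so $D^*\lesssim\max_{[\xi,\eta]}D$ for small $T$. The same lemma gives $|D_\xi(v)-Q_\xi(\eta)|\lesssim|v|D^*$, and \eqref{EQ:poly} follows.
\end{proof}

Next we show that $D$ inherits the property \eqref{C}.

\begin{lemma}\label{LEM:convex}
Let $T$ and $\rho$ be small, let $E$ be a compact connected set of diameter at most $\rho$, and let $\xi\in E$. Put $f_j(\eta)=R_j(x_j,\xi_j+L_j(\eta-\xi))$ and $M_j=\max_{\conv E}f_j$. Then
\[
\max_{\conv E}D\lesssim\sum_{j<N}M_j\lesssim\max_ED.
\]
\end{lemma}

\begin{proof}
For $\eta\in\conv E$, Lemma \ref{LEM:bern} gives $D_\xi^*(\eta-\xi)\lesssim\sum_jM_j$. So the first inequality follows from \eqref{EQ:compare}.

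There are points $\eta_1,\dots,\eta_m\in E$, with $m$ bounded in terms of $n$ and $K$, such that $\max_E|P|\le\sum_i|P(\eta_i)|$ for all polynomials $P$ of degree at most $K$. Indeed, take a basis of the restrictions of these polynomials to $E$, and choose the points so as to maximise the modulus of its determinant. On $\conv E$, the function $f_j$ differs from its Taylor polynomial at $\xi$ by $O(\rho M_j)$. Hence, by \eqref{C},
\[
M_j\lesssim\max_Ef_j\lesssim\sum_if_j(\eta_i)+\rho M_j.
\]
Summing over $j$ and using \eqref{EQ:compare}, we get $\sum_jM_j\lesssim\sum_iD(\eta_i)+(\rho+T)\sum_jM_j$. The last term can be absorbed.
\end{proof}

For a point $\xi$ and a matrix $B$ we will write
\begin{equation}\label{EQ:rj}
r_j=\max_{|u|\le1}R_j(x_j,\xi_j+L_jBu),
\end{equation}
where $X_j$ and $L_j$ are those of $\xi$.

\begin{proposition}[Covering of the sublevel sets]\label{PROP:cover}
There are $T,C>0$, depending only on $\cS$, with the following property. For $Nh\le T$ and every $\lambda\ge1$, the set $\{\xi\in\Tn:D(\xi)\le\lambda\}$ is covered by at most $C$ ellipsoids $\{\xi+Bu:|u|\le1\}$, where $B$ is invertible, $\|B\|\le1/4$, and
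\begin{equation}\label{EQ:cover}
\sum_{j<N}r_j\le C\lambda,\qquad|D(\xi+Bu)-D_\xi(Bu)|\le\lambda/8\quad\text{for }|u|\le2.
\end{equation}
\end{proposition}

The difficulty is that $D$ is not analytic, so that the components of its sublevel sets could a priori branch on arbitrarily many scales. We exclude this by using \eqref{EQ:poly}, in which a single polynomial approximates $D$ on all scales around $\xi$.

\begin{proof}[Proof of Proposition \ref{PROP:cover}]
It is enough to work in a closed cube $\Omega$ of small diameter $\rho$. All sublevel sets and boundaries below are relative to $\Omega$. Choose one point of $\{D\le\lambda\}$ in each component of $\{D\le4\lambda\}$ which contains such a point, and let $Y$ be the resulting set. We claim that its cardinality is bounded.

For distinct $\eta,\eta'\in Y$, let $d(\eta,\eta')$ be the least $t$ for which they lie in the same component of $\{D\le t\}$. The minimum exists because a decreasing intersection of compact connected sets is connected. Then $d$ is an ultrametric, and $d(\eta,\eta')>4\lambda$.

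Suppose that $Y$ contains a subset $Y_m$ with $2^m$ points. Split $Y_m$ into two non-empty parts such that all distances between the parts equal the $d$-diameter of $Y_m$. Let $Y_{m-1}$ be a part with at least half of the points, and pick $\eta_m$ in the other part. Repeat this with $Y_{m-1}$, and so on, and finally pick $\eta_0\in Y_0$. With $t_i=d(\eta_0,\eta_i)$ we then have
\begin{equation}\label{EQ:chain}
d(\eta_i,\eta_j)=\max(t_i,t_j),\qquad1\le i<j\le m.
\end{equation}

Put $Q=Q_{\eta_0}$, and let $E_i$ be the component of $\{D\le t_i\}$ containing $\eta_0$ and $\eta_i$. By Lemma \ref{LEM:convex}, $D\lesssim t_i$ on $\conv E_i$. So if $T$ and $\rho$ are small, \eqref{EQ:poly} gives $|D-Q|\le t_i/8$ on $E_i$. Let $U_i$ be the component of $\{D<t_i/2\}$ containing $\eta_i$. Its closure lies in $E_i$, and the sets $U_i$ are pairwise disjoint by \eqref{EQ:chain}. We have
\[
Q\ge3t_i/8\quad\text{on }\partial U_i,\qquad Q(\eta_i)\le\lambda+t_i/8<3t_i/8.
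\]
Thus $Q$ attains its minimum over $\overline{U_i}$ at a point of $U_i$. This is a critical point of the restriction of $Q$ to one of the open faces of $\Omega$, where we count the interior and the vertices as faces. The critical sets of these restrictions are semialgebraic. Their total number of components is bounded in terms of $n$ and $K$, and $Q$ is constant on each component, see \cite[Chapter 9]{BCR}. The component through our minimum point cannot meet $\partial U_i$, so it lies in $U_i$. Hence $m$ is bounded in terms of $n$ and $K$, which proves the claim.

Now let $E$ be the component of $\{D\le4\lambda\}$ containing a point $\xi\in Y$, and use the notation of Lemma \ref{LEM:convex}, so that $\sum_jM_j\lesssim\lambda$. By John's lemma,
\[
\eta^*+\mathcal E\subset\conv E\subset\eta^*+n\mathcal E
\]
for a point $\eta^*$ and a centred, possibly degenerate, ellipsoid $\mathcal E$. Then $E\subset\xi+2n\mathcal E\subset\eta^*+3n\mathcal E$, and $f_j\lesssim M_j$ on the last set by Lemma \ref{LEM:bern}. Let $B$ map the unit ball onto $2n\mathcal E$, enlarged slightly if it is degenerate. Then $\|B\|\lesssim\rho$ and $\sum_jr_j\lesssim\lambda$. Finally, $D_\xi^*(Bu)\lesssim\sum_jr_j$ for $|u|\le2$, by Lemma \ref{LEM:bern}. So the second inequality in \eqref{EQ:cover} follows from \eqref{EQ:compare} if $T$ is small.
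\end{proof}

\section{Wave packets}\label{SEC:packets}

We keep the notation of Section \ref{SEC:traj}, with $T$ now fixed. We let $\Op_h(a)$ act on functions on $\Rn$ by $f\mapsto\sum_lc_l(x)f(x+hl)$, which is compatible with restriction to $h\Zn$. The only result on variable coefficients that we use is the theorem of Lax and Nirenberg \cite{LN}: if $a$ ranges over a bounded set in $C_b^\infty(\R^{2n})$ and $|a|\le1$, then
\begin{equation}\label{EQ:LN}
\|\Op_h(a)\|_{\mathcal L(L^2(\Rn))}\le1+Ch.
\end{equation}
This is the sharp G{\aa}rding inequality \cite[Theorem 4.32]{Zw} applied to $1-|a|^2$. Put
\[
\eps=h^{1/2},\qquad U=\Op_h(a_{N-1})\cdots\Op_h(a_0),\qquad w_\xi(x)=e^{i\xi\cdot(x-y)/h}e^{-|x-y|^2/2h}.
\]

Fix a point $\xi$ and a matrix $B$ with $\|B\|\le1/4$, possibly $B=0$. In this section $\alpha_j,\beta_j,\Gamma_j$ stand for the values at $X_j(\xi)$, the numbers $r_j$ are given by \eqref{EQ:rj}, and $d_j=r_j+h$. For $|u|\le2$ put $\eta_j=\xi_j+L_jBu$, and define Schwartz functions $F_j(u,\cdot)$ by
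\begin{equation}\label{EQ:profile}
\Op_h(a_{j-1})\cdots\Op_h(a_0)w_{\xi+Bu}(x)=e^{i\eta_j\cdot(x-x_j)/h}F_j\big(u,(x-x_j)/\eps\big).
\end{equation}
Then $F_0=e^{-|z|^2/2}$. Substituting $x=x_{j+1}+\eps z$, we find that $F_{j+1}=A_jF_j$, where
\[
A_jF(z)=\sum_lg_l(\eps z)F(z+\eps t_l),\qquad t_l=l-\alpha_j,
\]
and the functions $g_l$ are the coefficients of
\[
b_j(w,\zeta)=\sum_lg_l(w)e^{it_l\cdot\zeta}
=e^{-i(\beta_j+\Gamma_jL_jBu)\cdot w}\,e^{-i(\eta_j+\zeta)\cdot\alpha_j}\,a_j(x_{j+1}+w,\eta_j+\zeta).
\]
We call $b_j$ the symbol of $A_j$. The $g_l$ and their derivatives in $w$ are bounded and decrease rapidly in $l$. The same holds for $\partial_u^\gamma g_l$, up to a factor $(1+|w|)^{|\gamma|}$. The vectors $t_l$ do not depend on $u$.

Replacing $x_{j+1}$ by $x_j$ changes $b_j(0)$, $\nabla b_j(0)$ and their derivatives in $u$ by $O(h)$. After this replacement, and up to the constant factor $e^{-i\xi_j\cdot\alpha_j}$, the functions $b_j(0)$, $\nabla_\zeta b_j(0)$ and $\nabla_wb_j(0)$ become $a_j(X_j)+G_0$, $G_1$ and $G_2$, evaluated at $v=L_jBu$. So Lemmas \ref{LEM:lin} and \ref{LEM:bern} give
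\begin{equation}\label{EQ:b}
|\partial_u^\gamma b_j(0)|\lesssim d_j\quad(\gamma\ne0),\qquad|\partial_u^\gamma\nabla b_j(0)|\lesssim d_j^{1/2}\quad(\text{all }\gamma).
\end{equation}

Let $Z=(z,-i\nabla_z)$, and let $\|F\|_m^2$ be the sum of $\|Z^\mu F\|^2_{L^2}$ over all ordered products $Z^\mu$ of at most $m$ components of $Z$. We write $\|F\|=\|F\|_0$ and $\|F\|_{-1}=0$.

\begin{lemma}\label{LEM:step}
For $m\ge0$ and $\gamma\ne0$ we have
\begin{align}
\|A_jF\|_m&\le(1+Ch)\|F\|_m+C(hd_j)^{1/2}\|F\|_{m-1},\label{EQ:s1}\\
\|(\partial_u^\gamma A_j)F\|_m&\lesssim d_j\|F\|_{m+|\gamma|+2}.\label{EQ:s2}
\end{align}
If $B=0$, then also
\begin{equation}\label{EQ:s3}
\|A_jF\|_m^2\le(1-r_j/4)\|F\|_m^2+Ch\|F\|_{m+1}^2.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. Let $\tau=e^{\eps t\cdot\nabla}$ be the translation by $\eps t$. Then
\begin{multline*}
g(\eps z)\tau-g(0)-\eps\nabla g(0)\cdot z-\eps g(0)\,t\cdot\nabla\\
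=\big(g(\eps z)-g(0)-\eps\nabla g(0)\cdot z\big)+g(0)(\tau-1-\eps t\cdot\nabla)+\big(g(\eps z)-g(0)\big)(\tau-1).
\end{multline*}
If $g\in C_b^\infty$, the first term is a function of size $\eps^2|z|^2$, and the second is a Fourier multiplier of size $\eps^2|t|^2|\zeta|^2$. The third is the product of a function of size $\eps|z|$ and a multiplier of size $\eps|t||\zeta|$. Summing over $l$, we obtain
\begin{equation}\label{EQ:taylor}
|\langle(A-b(0)-\eps\nabla b(0)\cdot Z)F,F\rangle|\lesssim h\|F\|_1^2.
\end{equation}
The expansion to first order gives in the same way
\begin{equation}\label{EQ:taylor1}
\|(A-b(0))F\|\lesssim\eps\|F\|_1,
\end{equation}
and this remains true for the operators whose symbols are derivatives of $b$ in $(w,\zeta)$.

We next apply the identity to $g=\partial_u^\gamma g_l$. After division by the respective powers of $\eps$, the functions in it are $O((1+|z|)^{|\gamma|+2})$ and $O((1+|z|)^{|\gamma|+1})$, and the multipliers are $O((1+|\zeta|)^2)$ and $O(1+|\zeta|)$, together with all their derivatives. The constants grow at most polynomially in $t$. Hence
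\[
\|(\partial_u^\gamma A-\partial_u^\gamma b(0)-\eps\partial_u^\gamma\nabla b(0)\cdot Z)F\|_m\lesssim h\|F\|_{m+|\gamma|+2}.
\]
With \eqref{EQ:b} and $h\le d$ this proves \eqref{EQ:s2}.

The commutator of $A$ with a component of $Z$ is $\pm i\eps$ times the operator whose symbol is a first derivative of $b$. Let $Z^\mu$ have length at most $m$, and move $A$ to the left in $Z^\mu A$. The terms with two or more commutators are $O(h\|F\|_m)$. To the terms with one commutator we apply \eqref{EQ:taylor1} and \eqref{EQ:b}. This gives
\begin{equation}\label{EQ:comm}
\|Z^\mu AF-AZ^\mu F\|\lesssim(hd)^{1/2}\|F\|_{m-1}+h\|F\|_m.
\end{equation}
By \eqref{EQ:profile}, $A$ is obtained from $\Op_h(a_j)$ by composition with unitary maps. So its norm on $L^2$ is at most $1+Ch$ by \eqref{EQ:LN}, and \eqref{EQ:s1} follows.

If $B=0$, then $|b(0)|^2=1-r+O(h)$, where $r=r_j$. Writing $AF=b(0)F+(A-b(0))F$ and using \eqref{EQ:b}, \eqref{EQ:taylor} and \eqref{EQ:taylor1}, we get
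\[
\|AF\|^2\le(1-r)\|F\|^2+C(hd)^{1/2}\|F\|\|F\|_1+Ch\|F\|_1^2\le(1-r/2)\|F\|^2+C'h\|F\|_1^2.
\]
We apply this to each $Z^\mu F$. By \eqref{EQ:comm}, the commutators add at most $C(hd)^{1/2}\|F\|_m^2\le(r/4+C'h)\|F\|_m^2$ to $\|AF\|_m^2$. This proves \eqref{EQ:s3}.
\end{proof}

We draw two consequences. The first says that the packets from one ellipsoid stay coherent, up to polynomial losses.

\begin{proposition}\label{PROP:coh}
Let $\lambda\ge1$ and $\sum_jr_j\lesssim\lambda$. For all $\gamma$ and $m$ there is $C_{\gamma,m}$ such that $\|\partial_u^\gamma F_j(u,\cdot)\|_m\lesssim\lambda^{C_{\gamma,m}}$ for $j\le N$ and $|u|\le2$.
\end{proposition}

\begin{proof}
Let $S_{\gamma,m}$ be the supremum of these norms. We have $(hd_j)^{1/2}\le d_j$ and $\sum_jd_j\lesssim\lambda$. Differentiating $F_{j+1}=A_jF_j$ and using \eqref{EQ:s1} and \eqref{EQ:s2}, we obtain
\[
S_{\gamma,m}\lesssim1+\lambda S_{\gamma,m-1}+\lambda\sum_{|\gamma'|<|\gamma|}S_{\gamma',m+|\gamma|+2},
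\]
since $(1+Ch)^N\lesssim1$. The statement follows by induction on $|\gamma|$ and, for fixed $\gamma$, on $m$.
\end{proof}

The second says that damped packets are negligible.

\begin{proposition}\label{PROP:decay}
For every $M$ we have $h^{-n/4}\|Uw_\xi\|_{L^2(\Rn)}\lesssim(1+D(\xi))^{-M}$.
\end{proposition}

\begin{proof}
Take $B=0$. Then $\sum_jr_j=D(\xi)$, and the quantity to be estimated is $\|F_N\|$. We first bound all norms of $F_j$ independently of $D(\xi)$. Summation of \eqref{EQ:s3} gives, for $J\le N$,
\[
\sum_{j<J}d_j\|F_j\|_m^2\lesssim1+h\sum_{j<J}\|F_j\|_{m+1}^2.
\]
By \eqref{EQ:s1}, the Cauchy--Schwarz inequality and $Nh\le1$,
\[
\|F_J\|_{m+1}^2\lesssim1+\Big(\sum_{j<J}(hd_j)^{1/2}\|F_j\|_m\Big)^2\lesssim1+h\sum_{j<J}\|F_j\|_{m+1}^2.
\]
Gronwall's lemma now shows that $\|F_j\|_{m+1}\lesssim1$ for every $m$.

Put $\kappa=(1+D(\xi))^{1/2}$. The spectral theorem for the harmonic oscillator $1+|Z|^2$ gives
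\[
\|F\|_1^2\le\kappa\|F\|^2+C_m\kappa^{-m}\|F\|_{m+1}^2.
\]
Using \eqref{EQ:s1} and \eqref{EQ:s3} for the $L^2$ norm, we conclude that
\[
\|F_{j+1}\|^2\le\theta_j\|F_j\|^2+C_m'h\kappa^{-m},\qquad\theta_j=\min(1+Ch,\ 1-r_j/4+Ch\kappa).
\]
All partial products of the $\theta_j$ are bounded, and their full product is at most $\exp(-D(\xi)/4+C\kappa)$. Hence $\|F_N\|^2\lesssim\kappa^{-m}$ for every $m$.
\end{proof}

\section{Stability and applications}\label{SEC:appl}

We will use the standard fact that \eqref{EQ:stable} is unaffected by perturbations of norm $O(h)$ in each factor, cf.\ \cite{RM}. Indeed, if the perturbations have norm at most $C'h$, then expanding the product bounds it by $Ce^{CNh}(1+CC'h)^N$.

\subsection{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

We show that (iv) implies (ii). It is enough to bound $U$ on $\ell^1$ for $Nh\le T$, since longer products split into $O(1+Nh)$ blocks of this kind, or into single factors if $h>T$. The norm of $U$ on $\ell^1$ is the supremum of $\|U\delta_y\|_{\ell^1}$ over the point masses $\delta_y$. On $h\Zn$ the function $w_\xi$ is periodic in $\xi$, and
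\begin{equation}\label{EQ:delta}
U\delta_y=(2\pi)^{-n}\int_\Tn Uw_\xi\,d\xi.
\end{equation}
We will use the elementary estimate
\begin{equation}\label{EQ:sum}
\sum_{k\in\Zn}(1+|Mk+b|)^{-n-1}\lesssim|\det M|^{-1},\qquad b\in\Rn,
\end{equation}
for invertible matrices $M$ of bounded norm, which follows by comparison with the integral.

Fix $\chi\in C_c^\infty(\{|u|<2\})$ with $\chi=1$ on the unit ball. To each ellipsoid $\mathcal E=\{\xi+Bu:|u|\le1\}$ from Proposition \ref{PROP:cover} we associate the function $\chi_{\mathcal E}$ on $\Tn$ obtained by periodising $\chi(B^{-1}(\cdot-\xi))$. By \eqref{EQ:sum}, $\|\chi_{\mathcal E}\|_A\lesssim1$. For $\lambda=1,2,4,\dots$ let $\pi_\lambda=\prod(1-\chi_{\mathcal E})$, the product being taken over the ellipsoids of level $\lambda$. Then $\|\pi_\lambda\|_A\lesssim1$ and $\pi_\lambda=0$ on $\{D\le\lambda\}$. In particular $\pi_\lambda=0$ for $\lambda\ge N$, so that
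\[
1=(1-\pi_1)+\sum_{\lambda\ge2}\big(\pi_{\lambda/2}(1-\pi_\lambda)-\pi_\lambda(1-\pi_{\lambda/2})\big).
\]
Exp, $1-\pi_\lambda$ telescopes into a sum of terms each containing one factor $\chi_{\mathcal E}$. We thus obtain a partition of unity with $O(1)$ terms $\psi\chi_{\mathcal E}$ for each $\lambda$. Here $\mathcal E$ has level $\lambda$, $\|\psi\|_A\lesssim1$, and $\psi=0$ on $\{D\le\lambda/2\}$ if $\lambda\ge2$.

Consider one such term, and let $F_N$ be the profile \eqref{EQ:profile} for the centre $\xi$ and the matrix $B$ of $\mathcal E$. Let $\theta$ be a smooth function equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/8,\infty)$; for $\lambda=1$ take $\theta\equiv1$ instead. Put
\[
G(u,z)=\chi(u)\,\theta\big(D_\xi(Bu)/\lambda\big)\,F_N(u,z).
\]
By \eqref{EQ:cover} and Lemma \ref{LEM:bern}, the factor containing $\theta$ has bounded derivatives for $|u|\le2$. By \eqref{EQ:cover} again, it equals $1$ wherever $\psi(\xi+Bu)\ne0$, and for $\lambda\ge2$ it vanishes unless $D(\xi+Bu)\ge\lambda/8$. Since $\|F_N(u,\cdot)\|=h^{-n/4}\|Uw_{\xi+Bu}\|_{L^2}$, Propositions \ref{PROP:decay} and \ref{PROP:coh} give
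\[
\|G\|_{L^2(\R^{2n})}\lesssim\lambda^{-M}\quad\text{for every }M,\qquad\|G\|_{H^{4n+4}(\R^{2n})}\lesssim\lambda^{C}.
\]
By interpolation $\|G\|_{H^{2n+2}}\lesssim\lambda^{-1}$, and by the Sobolev embedding
\begin{equation}\label{EQ:G}
\sup_{u,z}|\partial_u^\gamma G(u,z)|\lesssim\lambda^{-1},\qquad|\gamma|\le n+1.
\end{equation}

Write $\psi(\eta)=\sum_l\psi_le^{il\cdot\eta}$. By \eqref{EQ:profile}, the contribution of $\psi\chi_{\mathcal E}$ to \eqref{EQ:delta} at the point $x=hk$ has modulus at most
\[
|\det B|\sum_l|\psi_l|\,\Big|\int e^{iu\cdot B^{\mathsf T}(L_N^{\mathsf T}(k-x_N/h)+l)}\,G\big(u,(x-x_N)/\eps\big)\,du\Big|.
\]
We integrate by parts in $u$, using \eqref{EQ:G}, and then sum over $k$, using \eqref{EQ:sum} with $M=B^{\mathsf T}L_N^{\mathsf T}$. Since $|\det L_N|\gtrsim1$, the $\ell^1$ norm of this contribution is $O(\lambda^{-1}\|\psi\|_A)$. Summation over $\lambda=1,2,4,\dots$ gives $\|U\delta_y\|_{\ell^1}\lesssim1$, which proves (ii).

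The transpose of $\Op_h(a)$ maps $f$ to $\sum_lc_l(hk-hl)f(k-l)$. It differs by $O(h)$ from the operator with symbol $a(x,-\xi)$. These reflected symbols form an admissible family satisfying (iv). So the transposes are stable in $\ell^1$, which gives (i). Stability in all $\ell^p$ follows by interpolation.

Conversely, by Proposition \ref{PROP:nec} each of (i) and (ii) implies (iii), and (iii) implies (iv). Finally, if $n=1$, then connected sets are convex and \eqref{C} is automatic. So the last assertion of the theorem also follows from Proposition \ref{PROP:nec}. \qed

\subsection{Implicit schemes and continuous time}

For symbols from admissible families, the formula for $\Op_h$ in terms of the coefficients gives
\begin{equation}\label{EQ:product}
\|\Op_h(a)\Op_h(b)-\Op_h(ab)\|_{\mathcal L(\ell^p)}\lesssim h,\qquad1\le p\le\infty.
\end{equation}
In the next two statements, a \emph{difference symbol} is a trigonometric polynomial in $\xi$ with coefficients in $C_b^\infty(\Rn)$.

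\begin{cor}[Implicit schemes]
Let $b_0,b_1$ be difference symbols with $\inf|b_1|>0$. The scheme $\Op_h(b_1)f_{N+1}=\Op_h(b_0)f_N$ is uniquely solvable in $\ell^\infty$ for small $h$. It is stable in $\ell^\infty$ for small $h$ if and only if $a=b_0/b_1$ satisfies \textup{(iii)}, or equivalently \textup{(iv)}, of Theorem \ref{THM:main}.
\end{cor}

\begin{proof}
The symbols $1/b_1$ and $a$ are admissible. By \eqref{EQ:product}, $\Op_h(b_1)$ is invertible for small $h$, and $\Op_h(b_1)^{-1}\Op_h(b_0)=\Op_h(a)+O(h)$. Now apply Theorem \ref{THM:main}.
\end{proof}

The following is a maximum norm version of the energy estimate furnished by the sharp G{\aa}rding inequality.

\begin{cor}[Continuous time]\label{COR:time}
Let $\sigma$ be a difference symbol. The solutions of $\partial_tu=\Op_h(\sigma)u$ satisfy \eqref{EQ:modelest} if and only if
\[
\sup_{x\in\Rn,\ t\ge0}\|e^{t\sigma(x,\cdot)}\|_A<\infty,
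\]
and this holds if and only if $a=e^\sigma$ satisfies \textup{(iv)}. In this case the same estimate holds in every $\ell^p$.
\end{cor}

\begin{proof}
The symbols $e^{t\sigma}$, $0\le t\le1$, form an admissible family. By \eqref{EQ:product},
\[
\partial_t\Op_h(e^{t\sigma})-\Op_h(\sigma)\Op_h(e^{t\sigma})=O(h),\qquad0\le t\le1.
\]
Duhamel's formula gives $e^{\Op_h(\sigma)}=\Op_h(e^\sigma)+O(h)$. Theorem \ref{THM:main} now yields the statement for integer times. This suffices, because $\Op_h(\sigma)$ and the operators obtained by freezing it are uniformly bounded.
\end{proof}

\section{Examples}\label{SEC:Ex}

We conclude with four examples, taking $\xi\in[-\pi,\pi]^n$. We note that
\[
\im(\bar a\partial_v^2a)=|a|^2\partial_v^2\arg a-(\partial_vR)(\partial_v\arg a).
\]
So if $|a|$ is bounded away from zero, \eqref{P} says that $|\partial_v^2\arg a|\lesssim r$.

\begin{enumerate}
\item Equation \eqref{EQ:model} has the symbol
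\[
\sigma=\sum_j\big(2i\nu_j\sin\xi_j-2\mu(1-\cos\xi_j)\big).
\]
For $a=e^\sigma$ the function $R$ is comparable to $\mu|\xi|^2$. Hence \eqref{C} holds, and $\mu|v|^2\lesssim r\lesssim\mu$. Since $\partial_v^2\arg a=-2\sum_j\nu_jv_j^2\sin\xi_j$, condition \eqref{P} holds if and only if $|\nu_j|\lesssim\mu$. By Corollary \ref{COR:time}, this is the criterion for \eqref{EQ:modelest} stated in the introduction.

\item Suppose that an admissible scheme is dissipative of order $2m$ and accurate of order $2m-1$ for a transport equation. This means that, uniformly in $x$,
\[
|a(x,\xi)|\le1-c|\xi|^{2m},\qquad a(x,\xi)=e^{i\nu(x)\cdot\xi}+O(|\xi|^{2m}),
\]
with $c>0$ and $\nu$ real and bounded. Then $R$ is comparable to $|\xi|^{2m}$, and $|\im(\bar a\partial_v^2a)|\lesssim|\xi|^{2m-2}|v|^2\lesssim r$. So (iv) holds, and the scheme is stable in every $\ell^p$. These are the hypotheses of the $\ell^2$ theorem of Kreiss \cite{Kr}, in the scalar case.

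\item The dissipation may degenerate. Let $p_l$ be the Lagrange basis polynomials for the nodes $-1,0,1,2$, and let $a_\nu(\xi)=\sum_lp_l(\nu)e^{il\xi}$, $0\le\nu\le1$, be the symbol of the third order upwind-biased scheme. It has negative coefficients for $0<\nu<1$. With $s=\sin^2(\xi/2)$, a computation gives
\[
R=\tfrac43\,\nu(1-\nu)(1+\nu)(2-\nu)\,s^2\big(1+\tfrac43\nu(1-\nu)s\big).
\]
The function $\im(\bar a_\nu a_\nu'')$ is a polynomial in $\nu$ vanishing at $\nu=0$ and $\nu=1$. It is $O(\xi^2)$, because $a_\nu=e^{i\nu\xi}+O(\xi^4)$. So it is $O(\nu(1-\nu)\xi^2)$, and \eqref{P} holds uniformly in $\nu$. Thus (iii) holds for the family $a_\nu$, and hence for its tensor products. Consequently, the scheme
\[
a(x,\xi)=\prod_{j=1}^na_{\nu_j(x)}(\xi_j)
\]
for $\partial_tu=\nu\cdot\nabla u$ is stable in every $\ell^p$, for all $\nu_j\in C_b^\infty(\Rn)$ with values in $[0,1]$. The velocities may vanish, and they may change arbitrarily from step to step within a bounded subset of $C_b^\infty$. Despr\'es \cite{De} proved (iii), uniformly in $\nu$, for Strang's schemes of every odd order, so the same conclusion holds for all of them.

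\item Let $n=1$, $q=\sin x$ and
\[
a(x,\xi)=1-\tfrac14(q^4\sin^2\xi+\sin^4\xi)+\tfrac i4\,q\sin^3\xi.
\]
Then $R$ is comparable to $q^4\sin^2\xi+\sin^4\xi$, so the scheme is stable in $\ell^2$. Each frozen scheme satisfies \eqref{P}: for $q=0$ the symbol is real, and otherwise $r\gtrsim q^4v^2$. So each frozen scheme is stable in the maximum norm. However, for $\xi=v=q^2$ and $q\to0^+$, the left-hand side of \eqref{P} is of order $q^7$, while $r$ is of order $q^8$. By Theorem \ref{THM:main}, the variable coefficient scheme is unstable in $\ell^p$ for every $p\ne2$.
\end{enumerate}

\end{document}
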